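\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title[Seifert's conjecture at low energies]{Seifert's Conjecture at Low Energies for Analytic Systems with up to Five Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
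We consider a real analytic Hamiltonian with $N$ degrees of freedom which is even in the momenta and has a nondegenerate minimum. We prove that every energy level close to the minimum carries at least $N$ geometrically distinct brake orbits, unless six of the frequencies are commensurable, and at least $\min\{N,5\}$ in every case. No nondegeneracy of the orbits and no further symmetry is required. The proof combines exponentially accurate averaging with a quantitative form of the Smith inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a real analytic function near the origin of $\R^{2N}$, with $H(q,-p)=H(q,p)$ and with a nondegenerate minimum $H(0)=0$. After a linear change of the variables $q$, and the dual change of $p$, we have
\[
H(q,p)=\frac12\sum_{j=1}^N\omega_j(q_j^2+p_j^2)+O(|(q,p)|^3),\qquad \omega_j>0 .
\]

\begin{definition}
A \emph{brake orbit} is a nonconstant periodic solution of Hamilton's equations along which $p$ vanishes at some instant. Two brake orbits are \emph{geometrically distinct} if their images differ. A \emph{resonance class} is a maximal set of indices whose frequencies $\omega_j$ have rational ratios.
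\end{definition}

Seifert \cite{Seifert} conjectured that a potential well homeomorphic to the $N$-disk contains at least $N$ brake orbits. For a Riemannian kinetic energy, a proof based on orthogonal geodesic chords is presented in the preprint \cite{GGP}, which we do not use. The wish to reach general even Hamiltonians motivates Corona's theorem on orthogonal chords in Finsler disks \cite{Corona} and its sequel \cite{CG}. That theorem needs the absence of orthogonal-tangent chords.

For convex energy levels, Liu and Zhang \cite{LZ} proved the conjecture when $H$ is also even in $q$. Without this symmetry, Gao and Li \cite{GL1,GL2} recently obtained $N$ brake orbits when all the chords, iterates included, are nondegenerate, and $\min\{N,3\}$ in general.

To our knowledge, for $N\ge4$ the question is open even on the levels close to a minimum. There the theorem of Weinstein \cite{Weinstein,Moser} gives $N$ periodic orbits, but does not say that they are brake orbits. Our result is the following.

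\begin{theorem}\label{teo:main}
Let $n_1,\dots,n_r$ be the sizes of the resonance classes. There is $E_0>0$ such that, for every $E\in\,]0,E_0[$, the component of $\{H=E\}$ near the origin carries at least
\[
\min\{n_1,5\}+\dots+\min\{n_r,5\}
\]
geometrically distinct brake orbits. In particular, it carries at least $N$ of them if $N\le5$, and for any $N$ if no six frequencies are commensurable.
\end{theorem}

This falls short of the full conjecture in two ways: the energy is small, and a class with more than five elements contributes only five orbits. Remark \ref{rmk:limit} indicates where the argument stops.

The brake orbits that bifurcate from a class of size $n$ are the critical points of a function $g$ on $S^{n-1}$. If the frequencies of the class are proportional to odd integers, time reversal acts freely and Ljusternik--Schnirelmann theory gives $n$ orbits. For resonances such as $1:2$ the action has fixed points, and one degenerate orbit might carry the homology of several. We show that, on a level with finitely many brake orbits, this cannot happen at the second or at the second-to-last critical value of $g$. So the proof yields either $\min\{n,5\}$ short orbits or infinitely many orbits.

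To this end we replace $H$ by a Hamiltonian with a circle symmetry, at the cost of an exponentially small error \cite{Neishtadt,Lochak}, and we twist the action functional by the symmetry. A suitable twist makes the levels of two given orbits almost equal. If one of them is degenerate in the way just described, some sublevel then has two independent homology classes. After a logarithmic number of doublings the twist disappears. The two classes survive each doubling on a shorter range of levels, and the total loss still leaves a range larger than the averaging error. This contradicts the fact that the untwisted sublevels have homology of rank at most one.

The rank-one phenomenon was discovered for closed orbits by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, and proved for wrapped Floer homology by Gao and Li \cite{GL1}. We include a proof in our variational setting. Playing a small gap between two actions against the isolation of one orbit is an idea of Ginzburg and G\"urel \cite{GG}, and the use of Smith theory on filtered homology follows Shelukhin \cite{Shelukhin}.

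\section{Framework and Notation}

Set $z=q-\ii p\in\C^N$. Hamilton's equations become $\dot z=\ii\nabla H(z)$, and $H(\bar z)=H(z)$. Put
\[
H_\eps(z)=\eps^{-2}H(\eps z),\qquad G_0(z)=\frac12\sum_j\omega_j|z_j|^2,
\]
and let $\Sigma_\eps$ be the component of $\{H_\eps=1\}$ close to $\{G_0=1\}$.

From now on, $\eps$ runs through a sequence tending to $0$ such that \emph{each $\Sigma_\eps$ carries finitely many brake orbits}. We pass to subsequences freely. We also fix one resonance class, say $\{1,\dots,n\}$. Multiplying $H$ by a constant, we assume that $\omega_1,\dots,\omega_n$ are coprime integers, so that $\omega_j$ is irrational for $j>n$.

Constants $c,C>0$ do not depend on $\eps$. A nonnegative quantity is \emph{moderate} if it is at most $\eps^{-C}$, \emph{appreciable} if it is at least $\eps^{C}$, and \emph{negligible} if it is $O(\eps^M)$ for every $M$. Along a subsequence, any such quantity is either appreciable or negligible. Homology has coefficients in $\Z_2$, and $\tH_{-1}(\emptyset)=\Z_2$.

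\subsection{The averaged Hamiltonian}

By Dirichlet's theorem there are a positive integer $P\le\eps^{-1/2}$ and numbers $w_j\in P^{-1}\Z$ such that
\[
w_j=\omega_j\quad(j\le n),\qquad P|w_j-\omega_j|\le C\eps^{1/(2N)}\quad(j>n).
\]
Let $w=\operatorname{diag}(w_j)$ and $J(z)=\frac12\sum_j w_j|z_j|^2$. The flow $e^{\ii w\tau}$ of $J$ has period $2\pi P$.

\begin{lemma}\label{lem:averaging}
There is $\gamma>0$ with the following property, where $\delta=\exp(-\eps^{-\gamma})$. On a fixed ball containing $\Sigma_\eps$ there is an analytic symplectic map $\Psi$, commuting with conjugation and tending to the identity, such that $H_\eps\circ\Psi=Z+O(\delta)$, with $Z$ invariant under $e^{\ii w\tau}$ and conjugation. The estimates hold in every $C^k$ norm.
\end{lemma}

\begin{proof}
This is one-phase averaging \cite{Neishtadt,Lochak}. We recall why it is uniform in $P$. On a fixed ball of the complexified space, $P(H_\eps-J)$ has size $\eta\le C\eps^{1/(2N)}$. The flow $\phi^\tau$ of $PJ$ is $2\pi$-periodic and preserves all concentric balls.

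Suppose that the Hamiltonian is $PJ+Z+f$, with $Z$ invariant and $|Z|,|f|\le C\eta$. The homological equation is solved, up to sign, by
\[
\chi=\frac1{2\pi}\int_0^{2\pi}(\tau-\pi)\,f\circ\phi^\tau\,d\tau .
\]
This function is odd under conjugation, so its flow commutes with conjugation. The time-one map adds the average of $f$ to $Z$. By Cauchy's estimates, on a ball smaller by $\sigma$ it leaves a remainder of size at most $C\eta\sigma^{-2}\sup|f|$. If $\sigma$ is a large multiple of $\sqrt\eta$, the remainder is halved. We repeat the step $c/\sqrt\eta$ times. The total displacement is $O(\sqrt\eta)$.
\end{proof}

Let $G$ and $K$ be the positively $2$-homogeneous functions equal to $1$ on $\Psi^{-1}(\Sigma_\eps)$ and on $\{Z=1\}$ respectively. On the unit sphere, in every $C^k$ norm, both tend to $G_0$ and $G-K=O(\delta)$. Hence there is a constant $\ell$ such that their Hessians lie between $\ell^{-1}$ and $\ell$ away from the origin. The function $G$ has finitely many brake orbits on its level $1$, while $K$ is invariant under $e^{\ii w\tau}$.

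A \emph{chord} is an arc of a trajectory of $G$ on $\{G=1\}$ with both ends in $\R^N$. Each brake orbit consists of two prime chords, and every chord is an iterate $c^k$ of a prime chord $c$. If $\tau_c$ is the time of $c$, then $c^k$ has time $k\tau_c$. Wirtinger's inequality gives $\tau_c\ge\pi/\ell$.

\subsection{The twisted action functional}

Let $\cH$ be the space of the series $z(\tau)=\sum_{l\in\Z}e^{\ii\pi l\tau}z_l$ with $z_l\in\R^N$, endowed with the real scalar product of $L^2(0,1)$. For $s\in\R$, the operator $L_s=-\ii\frac{d}{d\tau}-sw$ has the eigenvalues $\pi l-sw_j$. On the elements of class $H^{1/2}$ we define
\[
\cA^G_{t,s}(z)=\frac12\sprod{L_sz}{z}-t\int_0^1G(z)\,d\tau ,\qquad t>0 .
\]

Given an upper bound $t^*$ for the times under consideration, fix $\Lambda\ge2\ell t^*$. Write $\cH=\cH^-\oplus X\oplus\cH^+$ according to whether the eigenvalue is at most $0$, in $]0,\Lambda]$, or larger than $\Lambda$. The functional is uniformly concave on $\cH^-$ and uniformly convex on $\cH^+$. The saddle point reduction \cite{AZ} gives a $2$-homogeneous $C^1$ function on $X$, and an open cone:
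\[
F^G_{t,s}(x)=\min_{z^+\in\cH^+}\max_{z^-\in\cH^-}\cA^G_{t,s}(z^-+x+z^+),\qquad
A^G_s(t)=\{F^G_{t,s}<0\}.
\]
Let $z(x)$ be the saddle point. Then $\nabla F^G_{t,s}(x)=\nabla\cA^G_{t,s}(z(x))$, and $F^G_{t,s}$ is smooth wherever $z(x)$ has no zeros. Moreover
\begin{equation}\label{eq:rate}
c|x|^2\le-\partial_tF^G_{t,s}(x)=\int_0^1G(z(x))\,d\tau\le C|x|^2 .
\end{equation}

The cones increase with $t$ and are empty for small $t$. Their homotopy types do not depend on $\Lambda$, because a linear projection of an open set with convex fibres is a homotopy equivalence onto its image. We use the same notation for $K$. Since the reduction is monotone in the Hamiltonian,
\begin{equation}\label{eq:interleave}
A^K_s(t)\subset A^G_s((1+C\delta)t),\qquad A^G_s(t)\subset A^K_s((1+C\delta)t).
\end{equation}

\subsection{Time reversal}

The involution $(\cR z)(\tau)=\bar z(1-\tau)=z(\tau+1)$ preserves the functional. It multiplies $z_l$ by $(-1)^l$.

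\begin{lemma}\label{lem:doubling}
The following identifications are compatible with the inclusions of the cones.
\begin{enumerate}
\item For both $G$ and $K$, the fixed set of $\cR$ in $A_{2s}(2t)$, defined with the cutoff $2\Lambda$, is $A_s(t)$.
\item If $s\in2\pi P\Z$, then $A^K_s(t)$ is identified with $A^K_0(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed points of $\cR$ are the functions $z(2\,\cdot)$, and $\cA_{2t,2s}(z(2\,\cdot))=2\cA_{t,s}(z)$. The saddle point is unique, so (1) follows. For (2), the map $z\mapsto e^{-\ii sw\tau}z$ is an isometry of $\cH$ which conjugates $L_s$ to $L_0$ and preserves $K$.
\end{proof}

\subsection{Critical groups and Smith theory}\label{sec:tools}

We use the following facts on an isolated critical point of a smooth function \cite{GM,Chang}. If it has index $\iota$ and nullity $\nu$, its critical groups are those of a function of $\nu$ variables, shifted by $\iota$. They lie in the degrees $[\iota,\iota+\nu]$. If the group in degree $\iota$ is nonzero, that function has a strict local minimum and there are no other groups. The function of $\nu$ variables does not change on restriction to a gradient-invariant submanifold tangent to the whole kernel. Finally, the critical groups are the homology $H_*(W,W_-)$ of an arbitrarily small Gromoll--Meyer block relative to its bottom. They are dual, by intersection, to the homology $H_*(W,W_+)$ relative to its top.

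For an involution on a finite-dimensional pair $(Y,Y')$ with fixed pair $(Y_0,Y_0')$ we use two facts \cite{Bredon}.
\begin{itemize}
\item If the homology is finite-dimensional, the two Euler characteristics have the same parity, and $\sum_{j\ge k}\dim H_j(Y_0,Y_0')\le\sum_{j\ge k}\dim H_j(Y,Y')$ for every $k$.
\item The restriction of Borel cohomology $H^*_{\Z_2}(Y,Y')\to H^*(Y_0,Y_0')\otimes\Z_2[u]$ is an isomorphism in the degrees larger than $\dim Y$.
\end{itemize}

\section{Homology of the untwisted sublevels}

In this section $A(t)=A_0^G(t)$ and $\eps$ is fixed, so constants may depend on it. A time is \emph{regular} if it is not the time of a chord. The next statement is the analogue, in our setting, of \cite[Theorem A]{GL1}.

\begin{proposition}\label{prop:rankone}
For every regular $t$, the number $D(t)=\dim\tH_*(A(t))$ is at most $1$.
\end{proposition}

By \eqref{eq:rate}, the traces of the cones on the unit sphere are the sublevels of a $C^1$ function, whose critical points at the level $t$ are the chords of time $t$. Let $\iota(c^k)$ and $\nu(c^k)$ be the index and the nullity of $F^G_{t,0}$ at $c^k$. The radial direction is null, so the critical groups of $c^k$ lie in the degrees $[\iota,\iota+\nu-1]$.

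\begin{lemma}\label{lem:vanishing}
There is $t_1>0$ such that $\tH_*(A(t))\to\tH_*(A(t+t_1))$ is zero for every $t$. Moreover $(\iota+\nu)(c^k)$ is nondecreasing in $k$, and $(\iota+\nu)(c^{jk})\ge j(\iota+\nu)(c^k)$ for even $k$.
\end{lemma}

\begin{proof}
We pass to Clarke's dual functional \cite{Ekeland}. Let $G^*$ be the Legendre transform of $G$. For $x\in X\oplus\cH^+$ and $v\in\cH$ orthogonal to the constants, consider
\[
\max_{y\in\cH^-}\Big\{\tfrac12\sprod{L_0(x+y)}{x+y}-\sprod{x+y}{v}\Big\}+\frac1t\int_0^1G^*(v)\,d\tau .
\]
This is convex in $x$ and convex in $v$. Its minimum in $v$ is $\max_y\cA^G_{t,0}(x+y)$, and its minimum in $x$ is the dual functional. After rescaling time, we find that $A(t)$ is homotopy equivalent to the set of $v\in L^2([0,t],\C^N)$ such that
\[
\int_0^t\operatorname{Re}v=0,\qquad \int_0^t\Big(G^*(v)-\frac12\Big\langle v(\tau),\ii\int_0^\tau v\Big\rangle\Big)d\tau<0 .
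\]
The inclusions correspond to stretching the interval, which is homotopic to extension by zero.

The last integral is additive under concatenation, and it is negative at some $v_0$ on $[0,t_1]$ if $t_1$ is large. The concatenations of $v\cos\vartheta$ and $v_0\sin\vartheta$, for $0\le\vartheta\le\pi/2$, give the required contraction.

The same computation identifies $\iota$ and $\nu$ with the index and the nullity of the dual Hessian. Extending by zero, or concatenating, the subspaces on which this form is nonpositive proves the last two claims.
\end{proof}

Decompose the dual Hessian on the $k$-fold brake orbit under the dihedral group, as in \cite{Bott,LZ}. Each two-dimensional irreducible representation has one line fixed by time reversal. Therefore
\begin{equation}\label{eq:bott}
\iota(c^k)=\iota(c^{k'})+\sum_{0<l<k/2}j_c(2\pi l/k),
\end{equation}
where $k'\in\{1,2\}$ has the parity of $k$. Here $j_c(\varphi)$ is the index on the functions with multiplier $e^{\sqrt{-1}\varphi}$. It is constant between consecutive Floquet angles in $]0,\pi[$, see \cite[Chapter I]{Ekeland}. The nullity obeys the same formula, with $j_c$ replaced by the geometric multiplicity of the multiplier.

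In particular $\iota(c^k)=k\hat\iota_c+O(1)$ for some $\hat\iota_c$. Choose an even $m_0$ such that all the multipliers which are roots of unity have order dividing $m_0$. Then $\nu(c^k)=\nu(c^{\gcd(k,m_0)})$. Iterated paths form gradient-invariant subspaces, so the critical groups of $c^k$, shifted down by $\iota(c^k)$, depend only on $c$ and $\gcd(k,m_0)$. By Lemma \ref{lem:vanishing}, $\tH_*(A(t))$ is a quotient of $H_{*+1}(A(t+t_1),A(t))$. It follows that $D$ is bounded.

We say that $T$ is \emph{$\eta$-recurrent} if every prime chord $c$ has a positive multiple $m_c$ of $m_0$ such that:
\begin{itemize}
\item $|m_c\tau_c-T|<\eta$;
\item $m_c\varphi/2\pi$ is $\eta$-close to an integer for each Floquet angle $\varphi$ of $c$;
\item $m_c\hat\iota_c$ is $\eta$-close to an even integer $d_c$.
\end{itemize}
These are the common index jumps of \cite{LongZhu,LZ}. Linear flows on tori are almost periodic, so for each $\eta$ every sufficiently long interval contains such a time. Given $k_0$, if $\eta$ is small then
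\begin{equation}\label{eq:jump}
\iota(c^{m_c+k})=d_c+\iota(c^k)\quad(1\le k\le k_0),\qquad (\iota+\nu)(c^k)\le d_c\quad(k\le m_c).
\end{equation}
The equality follows by counting the terms of \eqref{eq:bott} between consecutive Floquet angles. The inequality holds because Lemma \ref{lem:vanishing} gives $(\iota+\nu)(c^{m_c})\le m_c\hat\iota_c$.

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
Let $T$ be large and $\eta$-recurrent with $\eta$ small. Put $T^+=T+\frac12\min_c\tau_c$. The chords of time less than $T^+$ are the $c^k$ with $k\le m_c$.

Suppose $\tH_j(A(T^+))\ne0$. By Lemma \ref{lem:vanishing}, some iterate $c^k$ with time in $[T^+-t_1,T^+]$ has a critical group in degree $j$. Likewise, some iterate of a prime chord $c'$ with time in $[T^+,T^++t_1]$ has one in degree $j+1$. By \eqref{eq:jump},
\[
d_c-C\le j+1\le d_c,\qquad d_{c'}\le j+1\le d_{c'}+C .
\]
As $T$ is large, this forces $\hat\iota_c/\tau_c=\hat\iota_{c'}/\tau_{c'}$. As $\eta$ is small, we get $d_c=d_{c'}=j+1$. So the reduced homology lies in odd degrees. If $\chi(c^k)$ denotes the Euler characteristic of the critical groups, then
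\[
e(T):=\sum_c\sum_{k\le m_c}\chi(c^k)=1-D(T^+).
\]

Assume now that $D\ge2$ on an open interval $I$. By Lemma \ref{lem:doubling} and the Smith inequality, $D\ge2$ at the regular times of all the intervals $2^jI$. Thus, for every $\eta$, there are large $\eta$-recurrent times with $e(T)\le-1$.

Choose such times $T_1,T_2,\dots$ successively, with tolerances of small total sum. We require that \eqref{eq:jump} hold for $T_{j+1}$ with $k_0$ larger than all the $m_c$ of $T_1+\dots+T_j$. Since the $d_c$ are even, $\chi(c^{m_c+k})=\chi(c^k)$ in that range. Hence
\[
e(T_1+\dots+T_j)=e(T_1)+\dots+e(T_j)\le-j .
\]
This contradicts the boundedness of $D$.
\end{proof}

\section{Homology of the twisted sublevels}

The Hamiltonian $K$ may have infinitely many brake orbits. Proposition \ref{prop:rankone} passes to it only as a statement on the ranks of inclusions, and we need a Smith inequality for such ranks.

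\begin{lemma}\label{lem:smith}
Let $Y_0\subset\dots\subset Y_{2d+3}$ be open subsets of $\R^d$, invariant under a linear involution. Suppose that the inclusion of the fixed set of $Y_0$ into that of $Y_{2d+3}$ has rank at least $2$ in reduced homology. Then so does one of the inclusions $Y_h\subset Y_{h+1}$.
\end{lemma}

\begin{proof}
We work with the cohomology of the pairs $\Pi_h=(\R^d,Y_h)$ and of their fixed pairs $\Pi_h'$. Choose a two-dimensional subspace $V$ of $H^*(\Pi'_{2d+3})$ which injects into $H^*(\Pi_0')$. We regard $V$ as a subspace of every $H^*(\Pi_h')$.

Restricting to the fixed pair and setting $u=1$ defines a map $H^j_{\Z_2}(\Pi_h)\to H^*(\Pi_h')$. Let $V_h^j$ be the intersection of its image with $V$. Then
\[
0=V_h^{-1}\subset V_h^0\subset\dots\subset V_h^{d+1}=V,\qquad V_{h+1}^j\subset V_h^j .
\]
The integer $\sum_{j=0}^d\dim V_h^j$ is nonincreasing in $h$ and lies in $[0,2d+2]$. So there is $h$ such that $V_h^j=V_{h+1}^j$ for every $j$.

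Take a basis $v_1,v_2$ of $V$ adapted to this filtration. Lift each $v_r$ to $H^{j_r}_{\Z_2}(\Pi_{h+1})$, with $j_r$ minimal. We claim that the images of the lifts in $H^*(\Pi_h)$ are independent. Otherwise a nontrivial homogeneous combination of them, of degree $j$, would be a multiple of $u$ in $H^*_{\Z_2}(\Pi_h)$, by the Gysin sequence. The same combination of the $v_r$ would lie in $V_h^{j-1}$, against the choice of the basis.
\end{proof}

\begin{proposition}\label{prop:twisted}
Let $s\in2\pi P\,2^{-m}\Z$ with $m\le C|\log\eps|$. If $t_1<t_2$ are moderate and $t_2-t_1$ is appreciable, then for small $\eps$ the map
\[
\tH_*(A^K_s(t_1))\to\tH_*(A^K_s(t_2))
\]
has rank at most $1$.
\end{proposition}

\begin{proof}
Take $\Lambda$ moderate, and suppose that the rank is at least $2$. Divide $[2t_1,2t_2]$ into $2d+3$ equal parts, where $d$ is the dimension of $X$ for the twist $2s$ and the cutoff $2\Lambda$. By Lemmas \ref{lem:doubling} and \ref{lem:smith}, the rank for the twist $2s$ is at least $2$ across one of the parts.

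Repeat this $m$ times. All the dimensions are at most $\eps^{-C}$, and the last twist lies in $2\pi P\Z$. By Lemma \ref{lem:doubling}(2), we obtain an inclusion $A_0^K(t_1')\subset A_0^K(t_2')$ of rank at least $2$, with
\[
t_2'/t_1'\ge1+\exp(-C|\log\eps|^2).
\]
The last term is much larger than $\delta$. By \eqref{eq:interleave}, the inclusion factors through $A_0^G(t)$ for a regular $t$. This contradicts Proposition \ref{prop:rankone}.
\end{proof}

\section{The short chords}

\subsection{The reduced function}

Regard $\R^n\subset\C^n$ as the subspaces of $\C^N$ given by our resonance class. Set
\[
S=\{x\in\R^n:J(x)=1\},\qquad \mathcal C_k=\{e^{\ii k\pi w\tau}x:x\in\R^n\}\subset\cH\quad(k\in\Z).
\]

The kernel of $L_0-\pi\nabla G_0$ is $\mathcal C_1$, and $\nabla G-\nabla G_0$ has a small Lipschitz constant. So, for $x\in S$ and $t$ in a fixed neighbourhood of $\pi$, there is a unique $z\in e^{\ii\pi w\tau}x+\mathcal C_1^\perp$ with $\nabla\cA^G_{t,0}(z)\in\mathcal C_1$. The value $\cA^G_{t,0}(z)$ is $C^1$-close to $\pi-t$. We denote by $g(x)$ the time at which it vanishes, and by $z_x$ the corresponding path.

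The function $g$ is smooth and tends to $\pi$. Its critical points correspond exactly to the chords with time near $\pi$, so they are finite in number.

For $h\ge0$, let $S_h\subset S$ be the sphere on which $x_j=0$ unless $2^h$ divides $w_j$. Let $\sigma_h=e^{\ii\pi w/2^h}$, which is an involution of $S_h$ with fixed set $S_{h+1}$. The series with modes $l\in2^h\Z$ form a gradient-invariant subspace of $\cH$, on which the time shift by $2^{-h}$ preserves the functional. By uniqueness of the reduction,
\begin{equation}\label{eq:tower}
g\circ\sigma_h=g\quad\text{on }S_h .
\end{equation}

For $K$ the reduction is explicit. The space $\R^n$ is the common fixed set of conjugation and $e^{2\pi\ii w}$, hence $\nabla K(\R^n)\subset\R^n$. Therefore $\nabla\cA^K_{t,s}$ maps $\mathcal C_k$ into itself. In particular, the reduced function of $K$ is $\pi/K$, and
\begin{equation}\label{eq:gK}
\|g-\pi/K\|_{C^2(S)}\le C\delta .
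\end{equation}

More generally, let $\theta=k-s/\pi>0$ and $t^*\ge\pi\theta$. Then $\mathcal C_k\subset X$. Identifying $\mathcal C_k$ with $\R^n$, we have
\begin{equation}\label{eq:constants}
F^K_{t,s}(x)=\pi\theta-tK(x),\qquad \nabla F^K_{t,s}(x)\in\mathcal C_k\qquad(x\in S).
\end{equation}

We regard $S\times(X\ominus\mathcal C_k)$ as an open subset of the sphere of rays of $X$. Let $D^\pm$ be disks centred at $0$ in complementary subspaces of $X\ominus\mathcal C_k$. For relative cycles $Z,Z'$ in $S$, the intersection numbers satisfy
\begin{equation}\label{eq:intersection}
(Z\times D^-)\cdot(Z'\times D^+)=Z\cdot Z' .
\end{equation}

\begin{lemma}\label{lem:loj}
Distinct critical points of $g$, and distinct critical values, are at an appreciable distance. If $\rho$ is appreciable, so is the infimum of $|\nabla g|$ outside the $\rho$-neighbourhood of the critical set.
\end{lemma}

\begin{proof}
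Let $\varphi_\eps^t$ be the flow of the $2$-homogeneous Hamiltonian equal to $1$ on $\Sigma_\eps$. It depends analytically on $\eps$. Consider $f(\eps,t,y)=|\operatorname{Im}\varphi^t_\eps(y)|$, for $\eps\in[0,\eps_0]$, $y\in\Sigma_\eps\cap\R^N$ and $t$ in a small closed interval around $\pi$.

The set of $\eps$ for which $f(\eps,\cdot)$ has finitely many zeros is subanalytic and accumulates at $0$, so it contains an interval $]0,\eps_1[$. On this interval the following are positive subanalytic functions of $\eps$, where an infimum over the empty set is taken to be $1$:
\begin{itemize}
\item the least distance between distinct $y$-components of zeros;
\item the least distance between distinct $t$-components of zeros;
\item for a fixed integer $M$, the infimum of $f$ at distance at least $\eps^M$ from the zeros.
\end{itemize}
By \L ojasiewicz's inequality \cite{BM}, they are appreciable.

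The map $\Psi$ is uniformly bi-Lipschitz, and it preserves $\R^N$ and the characteristics. It also preserves the time of a chord, which is its symplectic action. The map $x\mapsto z_x(0)/\sqrt{G(z_x(0))}$ is $C^1$-close to the inclusion of $S$. This gives the first claim. Finally, $z_x$ solves Hamilton's equations with an error $O(|\nabla g(x)|)$. By Gronwall's lemma it yields a point where $f\le C|\nabla g(x)|$, and the second claim follows.
\end{proof}

\subsection{The sublevels of $g$}

We count the empty set as a homology sphere of dimension $-1$.

\begin{lemma}\label{lem:spheres}
For every regular value $\beta$ of $g$ and every $h$, the set $\{g\le\beta\}\cap S_h$ is a homology sphere.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is the midpoint of two consecutive critical values. Then $[\beta-\eta,\beta+\eta]$ consists of regular values for an appreciable $\eta$. Take cycles $Z_r\subset\{g\le\beta-\eta\}$ representing a basis of the homology. Take dual relative cycles $Z_r'$ of $(\{g\le\beta+\eta\},\{g=\beta+\eta\})$.

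Along $S\subset\mathcal C_1$, the Hessian of $F=F^K_{\beta,0}$ on $X\ominus\mathcal C_1$ tends to a fixed nondegenerate form. Let $D^\mp$ be disks of a fixed small radius in its negative and positive spaces. By \eqref{eq:gK}, \eqref{eq:constants} and Taylor's formula:
\begin{itemize}
\item $F\le-c\eta$ on $Z_r\times D^-$, and $F\le-c$ on its boundary;
\item $F\ge-o(1)$ on $Z_r'\times D^+$, and $F\ge c\eta$ on its boundary.
\end{itemize}

Fix a small $r_0>0$. By \eqref{eq:rate} and \eqref{eq:interleave}, the first chains are relative cycles of $(A_0^G(\beta),A_0^G(\pi-r_0))$, and the second ones are relative cycles of the complementary pair. By \eqref{eq:intersection} the first ones are independent. Proposition \ref{prop:rankone} gives $\dim H_*(\{g\le\beta\})\le2$.

By \eqref{eq:tower} and Smith theory, the same bound holds in each $S_h$. The dimension is even, because $S_h$ is empty for large $h$.
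\end{proof}

Let $\mu$ be a critical value, and let $d_-$ and $d_+$ be the dimensions of the spheres $\{g\le\beta\}$ just below and just above $\mu$. The sum of the critical groups at the level $\mu$ is either zero, and then $d_+=d_-$, or has two generators, in the degrees $d_-+1$ and $d_+$. We call a critical point \emph{visible} if its critical groups are not all zero.

\begin{proposition}\label{prop:degenerate}
Suppose that $g$ has fewer than $\min\{n,5\}$ critical values. Then there are a critical value $\mu$ with visible points and an extreme value $\mu'\ne\mu$ of $g$ with the following properties, where $e=\operatorname{sign}(\mu-\mu')$. The visible points at the level $\mu$ are two points $a,b$, possibly equal, on the same orbit of $e^{\ii w\tau}$. For some $h$ both lie in $S_h$, and
\[
e\,d^2g(b)\ge0\ \text{ on }T_bS_h,\qquad e\,d^2g(a)\ge0\ \text{ on the normal space of }S_h\text{ in }S.
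\]
\end{proposition}

\begin{proof}
The jumps $d_+-d_-$ add up to $n$. At the minimum and at the maximum the jump is $1$, since the critical groups there lie in a single degree. So there is another value $\mu$ with jump at least $2$. There are at most four values, hence $\mu$ is adjacent to an extreme value $\mu'$.

By Alexander duality, Lemma \ref{lem:spheres} also holds for $-g$. We may therefore assume that $\mu'$ is the minimum. Then $d_-=0$, and the two generators have the degrees $1$ and $d_+\ge2$.

\smallskip\noindent\emph{First case: one point $a$ carries both generators.} Its index is at most $1$. If it were $1$, there would be no critical group in the degree $d_+$, by Section \ref{sec:tools}. So $d^2g(a)\ge0$, and we take $b=a$ and $h=0$.

\smallskip\noindent\emph{Second case: the generators are carried by two points}, $a$ in degree $1$ and $b$ in degree $d_+$. We use a finite-dimensional form of the halving argument of \cite{GL2}.

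Suppose that $a,b$ are the only visible points of $g|_{S_h}$ at the level $\mu$, each with one generator. Then $\sigma_h$ either exchanges or fixes them. If it fixes them, Smith theory shows that the same description holds on $S_{h+1}$. Hence the description holds up to some $h=j$, where $\sigma_ja=b$. For $h\le j$, let $\alpha_h$ and $\beta_h$ be the degrees of the generators at $a$ and $b$. They are nonincreasing in $h$.

Let $Y_h$ be the sublevel of $g|_{S_h}$ just below $\mu$. The connecting map from the critical groups to $\tH_*(Y_h)$ is nonzero, by Lemma \ref{lem:spheres}. Denote by $\partial_h$ its restriction to the group of $b$. We have $\partial_0=0$ for degree reasons, and $\partial_j\ne0$ by symmetry. Choose $h<j$ with $\partial_h=0$ and $\partial_{h+1}\ne0$.

Let $B_h$ be the ball bounded by $S_h$. Since the connecting map is nonzero at $a$, the module $H^*_{\Z_2}(B_h,Y_h)$ is free on one generator of degree $\alpha_h$. Consider its restriction to an invariant Gromoll--Meyer pair at $b$. If $\beta_h\ge\alpha_h$, the Borel cohomology of this pair injects into its ordinary cohomology in the degree $\alpha_h$. Then the restriction vanishes, because $\partial_h=0$, and localization gives $\partial_{h+1}=0$, which is false.

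So $\beta_h<\alpha_h\le1$. Thus $b$ is a local minimum of $g|_{S_h}$, and $\alpha_0=\dots=\alpha_h=1$.

Finally, let $r<h$, and suppose that $d^2g(a)$ has a negative direction normal to $S_{r+1}$ in $S_r$. Since $\alpha_r=1$, the equivariant splitting lemma writes $g|_{S_r}$ as $-\xi^2$ plus a function of the other variables with a strict local minimum, where $\sigma_r$ reverses $\xi$. Then $\alpha_{r+1}=0$, a contradiction. By \eqref{eq:tower}, these normal spaces are mutually orthogonal for $d^2g(a)$, and the claim follows.
\end{proof}

\section{The Hessian near a crossing}

Assume the hypothesis of Proposition \ref{prop:degenerate}, and let $a'$ be a point with $g(a')=\mu'$. By \eqref{eq:gK} and \eqref{eq:constants}, the points $a,b\in\mathcal C_k$ and $a'\in\mathcal C_{k+e}$ enter the cones $A_s^K$ almost exactly at the times
\begin{equation}\label{eq:times}
t=\theta\mu,\qquad t'=(\theta+e)\mu',\qquad\theta=k-s/\pi .
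\end{equation}
These agree when $\theta$ equals $\theta_0=\mu'/|\mu-\mu'|$. The number $\theta_0$ tends to infinity and is moderate, by Lemma \ref{lem:loj}. Put $t_0=\theta_0\mu$, $t^*=2t_0$ and $\Lambda=2\ell t^*$.

We now bring $t'$ very close to $t$ from below. The point is that the negative eigenvalues at $a$ and $b$ stay away from zero while we do so.

\begin{lemma}\label{lem:hessian}
There is an appreciable $\kappa$ with the following property. For every sufficiently large $M$ there are a bounded integer $k$, a twist $s$ as in Proposition \ref{prop:twisted} and an appreciable $\kappa'$ such that:
\begin{enumerate}
\item $t-t'$ is positive, appreciable and at most $\eps^M$;
\item at $a$ and $b$, the Hessian of $F^K_{t,s}$ on $X\ominus\mathcal C_k$ has no eigenvalue in $]-\kappa,\kappa'[$;
\item at $a'$, the Hessian of $F^K_{t',s}$ on $X\ominus\mathcal C_{k+e}$ has no eigenvalue in $]-\kappa',\kappa'[$.
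\end{enumerate}
\end{lemma}

\begin{proof}
We take $\theta=\theta_0+e\eta$ with $\eps^M\le\eta\le2\eps^M$. Then $t-t'=\eta|\mu-\mu'|$, which gives (1).

The Hessian of $F^K_{t,s}$ is a Schur complement of the Hessian $Q$ of $\cA^K_{t,s}$. On the complement of $\mathcal C_k$, its inverse is the compression of $Q^{-1}$. So it is enough to prove (2) and (3) for $Q$.

Write a variation at $a$ as $e^{\ii k\pi w\tau}\zeta$. By the invariance of $K$,
\[
Q=-\ii\frac{d}{d\tau}-tB,\qquad B=K''(a)-\frac{\pi}{\mu}\,w .
\]
The real symmetric operator $B$ is bounded. It commutes with conjugation and with $e^{2\pi\ii w}$, so it preserves $\C^n$ and its orthogonal complement.

Let $\cI$ denote multiplication by $\ii$, seen as a real operator. At the frequency $\xi$, the symbol of $Q$ is the Hermitian matrix $-\sqrt{-1}\,\xi\cI-tB$. The modulus of its determinant is
\begin{equation}\label{eq:det}
\prod_\lambda\big|\sqrt{-1}\,\xi-t\lambda\big|,
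\end{equation}
where $\lambda$ runs over the eigenvalues of $\cI B$. The same holds on each invariant complex subspace. For $|\xi|\ge Ct$ the symbol has a bounded inverse. For $|\xi|\le Ct$ its norm is moderate, so its inverse is moderate as soon as the factors in \eqref{eq:det} are appreciable. The symbols at $a$ and $b$ are conjugate by some $e^{\ii w\tau}$. The same description applies at $a'$, with $t'$, $\mu'$ and $k+e$.

\smallskip\noindent\emph{Choice of $k$.} On the complement of $\C^n$, the frequencies of $\zeta$ lie in $\pi(\pm kw_j+\Z)$ with $j>n$. We want them at a distance at least $c$ from all the numbers $t_0\lambda/\sqrt{-1}$. The $w_j$ tend to irrational numbers. So, for small $c$, each triple $(j,\lambda,\pm)$ excludes at most one $k$ in $\{2,\dots,8N^2+2\}$. Hence some $k$ in this set works at both $a$ and $a'$. For this $k$, the operator $Q$ has a moderate inverse on the complement of $\C^n$, with an exponent independent of $M$.

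\smallskip\noindent\emph{Choice of $\eta$.} On $\C^n$, after removing the constants $\mathcal C_k$, the frequencies are $\pi l$ with $l\ne0$. A factor of \eqref{eq:det} can be small only if $|\lambda|\ge1/t$. In that case $t\lambda$ moves at an appreciable speed as $\eta$ varies. So there is an interval of values of $\eta$, of length $c\eps^M$, on which all the factors are appreciable, at both $a$ and $a'$. In this interval we choose $\eta$ so that $s\in2\pi P\,2^{-m}\Z$ with $m=O(|\log\eps|)$.

This proves (3), and it proves (2) with $\kappa'$ in place of $\kappa$.

\smallskip\noindent\emph{The negative eigenvalues.} It remains to bound the negative eigenvalues on $\C^n$ independently of $M$. On the functions $\zeta=x\cos\pi l\tau+\ii y\sin\pi l\tau$, with $x,y\in\R^n$ and $l\ge1$, the operator is
\[
Q_l(t)=\begin{pmatrix}-tB_1&\pi l\\ \pi l&-tB_2\end{pmatrix},\qquad B_1=B|_{\R^n},\quad B_2=B|_{\ii\R^n}.
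\]
This matrix is unitarily equivalent to the symbol at $\xi=\pi l$.

At $t=t_0$, for all but boundedly many $l$ the factors in \eqref{eq:det} are at least $1$, and the inverses of $Q_l(t_0)$ are uniformly moderate. The other $l$ account for boundedly many eigenvalues. Along a subsequence, there are therefore an appreciable $\kappa$ and a negligible $\delta_0$ such that no $Q_l(t_0)$ has an eigenvalue in $]-2\kappa,-\delta_0[$.

The operator $B$ commutes with $e^{2\pi\ii w/2^h}$, so $Q_l$ splits into two blocks: one on the complex span of $S_h$, and one on its complement in $\C^n$. Each block has the same spectrum at $a$ and at $b$. We compute the first at $b$ and the second at $a$.

By \eqref{eq:gK} and homogeneity, up to negligible errors $B_1$ annihilates the base point and equals $-\pi\mu^{-2}d^2g$ on the tangent space of $S$. By Proposition \ref{prop:degenerate}, on both blocks $eB_1\le0$ up to a negligible error. Put $\Delta=\operatorname{diag}(\sqrt{t/t_0},\sqrt{t_0/t})$. Since $t-t_0$ has the sign $e$,
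\[
\Delta\,Q_l(t)\,\Delta-Q_l(t_0)=\begin{pmatrix}-t_0^{-1}(t^2-t_0^2)B_1&0\\0&0\end{pmatrix}\ge0
\]
up to a negligible error.

Order the eigenvalues of each block. By the minimax principle, an eigenvalue which is at least $-\delta_0$ at $t_0$ has a negligible negative part at $t$. By the choice of $\eta$, it is then at least $\kappa'$. An eigenvalue which is at most $-2\kappa$ at $t_0$ is at most $-\kappa$ at $t$ if $M$ is large, because $\|Q_l(t)-Q_l(t_0)\|\le C\eps^M$. This proves (2).
\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{prop:five}
For small $\eps$, the function $g$ has at least $\min\{n,5\}$ critical values.
\end{proposition}

\begin{proof}
Suppose that this fails along a subsequence. We apply Lemma \ref{lem:hessian}, and write $F=F^K_{t,s}$ and $A=A^K_s$.

\smallskip\noindent\emph{Step 1: local estimates.} The block of the Hessian eliminated by the saddle point reduction has a bounded inverse in $L^2$, hence a moderate inverse from $L^2$ to $H^1$. By the implicit function theorem, $F$ has a moderate $C^3$ norm on balls of appreciable radius around $a$ and $b$. The exponents do not depend on $M$.

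Let $X^\mp\subset X\ominus\mathcal C_k$ be the negative and the positive space of the Hessian at $a$. By \eqref{eq:constants}, Lemma \ref{lem:hessian} and Taylor's formula, there are appreciable radii $\rho$ and $\rho'\le\rho$ such that, for $x\in S$,
\begin{align*}
F(x+\xi)&\le F(x)-\tfrac{\kappa}{4}|\xi|^2&&\text{if }\xi\in X^-,\ |x-a|\le\rho,\ |\xi|\le\rho,\\
F(x+\xi)&\ge F(x)+\tfrac{\kappa'}{4}|\xi|^2&&\text{if }\xi\in X^+,\ |x-a|\le\rho',\ |\xi|\le\rho' .
\end{align*}
Here $\rho$ is independent of $M$. By Lemma \ref{lem:loj}, we may take $3\rho$ smaller than the distances between the critical points of $g$. On $S$ we have $F=\theta K\cdot(g-\mu)$, up to a negligible error.

\smallskip\noindent\emph{Step 2: linked cycles.} Take a Gromoll--Meyer block $W$ of $g$ at $a$, inside the ball of radius $\rho'/2$, on which $|g-\mu|\le\delta$. Choose dual bases $Z_r$ and $Z_r'$ of relative cycles of $(W,W_-)$ and $(W,W_+)$.

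Extend the $Z_r$ by the descending gradient flow of $g$, inside the ball of radius $\rho$. A flow line leaving $W_-$ must cross the annulus between the radii $\rho/2$ and $\rho$. By Lemma \ref{lem:loj}, the boundary of $Z_r$ can thus be brought appreciably below $\mu$, by an amount independent of $M$. In the same way we extend the $Z_r'$ inside the ball of radius $\rho'$, until their boundaries are appreciably above $\mu$.

Let $D^-\subset X^-$ and $D^+\subset X^+$ be the disks of radii $\rho$ and $\rho'$. By Step 1 and \eqref{eq:rate}, there are a negligible $\delta_1>0$ and appreciable $r_1,r_2$, with $r_1$ independent of $M$, such that:
\begin{itemize}
\item $Z_r\times D^-$ lies in $A(t+\delta_1)$, and its boundary lies in $A(t-r_1)$;
\item $Z_r'\times D^+$ avoids $A(t-\delta_1)$, and its boundary avoids $A(t+r_2)$.
\end{itemize}
If $b\ne a$ we do the same at $b$, in a disjoint region. In total there are two pairs of cycles. By \eqref{eq:intersection},
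\begin{equation}\label{eq:two}
\operatorname{rank}\Big[H_*\big(A(t+\delta_1),A(t-r_1)\big)\to H_*\big(A(t+r_2),A(t-\delta_1)\big)\Big]\ge2 .
\end{equation}
The strict extremum $a'$ is visible. The same construction at $a'$ gives, after decreasing $r_2$,
\begin{equation}\label{eq:one}
\operatorname{rank}\Big[H_*\big(A(t'+\delta_1),A(t'-r_2)\big)\to H_*\big(A(t'+r_2),A(t'-\delta_1)\big)\Big]\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 3: two classes at the same time.} Fix $M$ so large that $t-t'<r_1/2$. Then decrease $r_2$, keeping it appreciable, so that
\[
t-r_1<t'-r_2<t'-\delta_1<t'+\delta_1<t'+r_2<t-\delta_1<t+\delta_1<t+r_2 .
\]
Filter the augmented singular complex of $A(t+r_2)$ by these eight values. A filtered complex over a field is a direct sum of elementary ones \cite{Barannikov}. Each summand gives a class which is born at one value and possibly dies at a later one.

By \eqref{eq:two}, there are two summands, each of which is of one of the following types.
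\begin{itemize}
\item[(i)] It is born at $t+\delta_1$, and it is still alive at $t+r_2$.
\item[(ii)] It is alive from $t-r_1$ to $t-\delta_1$, and it dies at $t+\delta_1$.
\end{itemize}
If both are of type (i), two classes are alive on $[t+\delta_1,t+r_2]$.

Otherwise one of them is of type (ii). By \eqref{eq:one}, there is a further summand which is born or dies at $t'+\delta_1$, and which is alive on $[t'+\delta_1,t'+r_2]$ or on $[t'-r_2,t'-\delta_1]$. The summand of type (ii) is alive on both intervals.

In every case, an inclusion across an interval of appreciable length has rank at least $2$. This contradicts Proposition \ref{prop:twisted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
If the theorem fails, there is a sequence $\eps\to0$ along which $\Sigma_\eps$ has fewer than $\sum_i\min\{n_i,5\}$ brake orbits. The previous sections apply to each resonance class. By Proposition \ref{prop:five}, a class of size $n$ yields $\min\{n,5\}$ chords with distinct times, all tending to $\pi$ in the normalization of that class.

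Two distinct times of chords on the same brake orbit differ by at least $\pi/\ell$. So these chords lie on geometrically distinct orbits. The orbits approach the coordinate subspace of their class, hence different classes give different orbits. Adding up over the classes, we reach a contradiction.
\end{proof}

\begin{remark}\label{rmk:limit}
The number five enters only through Proposition \ref{prop:degenerate}. Next to an extreme value, a jump larger than one forces the semidefiniteness used in Lemma \ref{lem:hessian}. If $g$ has five critical values, the jump may occur at the middle one, where eigenvalues of both signs can approach zero at a crossing. We have not been able to exclude this case, and we leave open the bound $N$ for resonance classes with six or more elements.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} H. Amann and E. Zehnder, \emph{Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{7} (1980), 539--603.

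\bibitem{Barannikov} S. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Bott} R. Bott, \emph{On the iteration of closed geodesics and the Sturm intersection theory}, Comm. Pure Appl. Math. \textbf{9} (1956), 171--206.

\bibitem{Bredon} G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{Chang} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{CGG} E. \c{C}ineli, V. Ginzburg and B. G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures}, arXiv:2410.13093.

\bibitem{Corona} D. Corona, \emph{A multiplicity result for orthogonal geodesic chords in Finsler disks}, arXiv:2010.05604.

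\bibitem{CG} D. Corona and F. Giannoni, \emph{Brake orbits for Hamiltonian systems of classical type via Finsler geodesics}, arXiv:2111.06218.

\bibitem{Ekeland} I. Ekeland, \emph{Convexity Methods in Hamiltonian Mechanics}, Springer, 1990.

\bibitem{GL1} R. Gao and X. Li, \emph{Rank-one filtered wrapped Floer homology with applications to the multiplicity of brake orbits}, arXiv:2612.40146.

\bibitem{GL2} R. Gao and X. Li, \emph{Multiplicity and stability of brake orbits: a Floer-theoretic approach via localization}, arXiv:2612.40456.

\bibitem{GGP} R. Giamb\`o, F. Giannoni and P. Piccione, \emph{Multiple orthogonal geodesic chords and a proof of Seifert's conjecture on brake orbits}, arXiv:2002.09687.

\bibitem{GG} V. Ginzburg and B. G\"urel, \emph{Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms}, Duke Math. J. \textbf{163} (2014), 565--590.

\bibitem{GM} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology \textbf{8} (1969), 361--369.

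\bibitem{LZ} C. Liu and D. Zhang, \emph{Seifert conjecture in the even convex case}, Comm. Pure Appl. Math. \textbf{67} (2014), 1563--1604.

\bibitem{Lochak} P. Lochak, \emph{Canonical perturbation theory via simultaneous approximation}, Russian Math. Surveys \textbf{47} (1992), 57--133.

\bibitem{LongZhu} Y. Long and C. Zhu, \emph{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. \textbf{155} (2002), 317--368.

\bibitem{Moser} J. Moser, \emph{Periodic orbits near an equilibrium and a theorem by Alan Weinstein}, Comm. Pure Appl. Math. \textbf{29} (1976), 727--747.

\bibitem{Neishtadt} A. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem{Seifert} H. Seifert, \emph{Periodische Bewegungen mechanischer Systeme}, Math. Z. \textbf{51} (1948), 197--216.

\bibitem{Shelukhin} E. Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. \textbf{195} (2022), 775--839.

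\bibitem{Weinstein} A. Weinstein, \emph{Normal modes for nonlinear Hamiltonian systems}, Invent. Math. \textbf{20} (1973), 47--57.

\end{thebibliography}

\end{document}
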